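\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbf P}
\newcommand{\DD}{\mathcal D}

\begin{document}
\title{The Isostatic Count in Every Dimension\\ for Grains of Generic Shape}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider packings of similar copies of one generic smooth convex body, with generic sizes, in any dimension. When the grains are free to rotate, we show that a jammed packing in a generic container bounded by convex obstacles never exceeds Maxwell's count of contacts. If it is infinitesimally rigid, it meets the count exactly and has only one equilibrium stress. When the grains only translate, every jammed packing in a flat torus is isostatic. The shape may be arbitrarily close to a ball. For the ball itself, in contrast, there are clusters with generic radii whose mean contact number is exponential in the dimension.
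\end{abstract}

\section{Introduction}\label{sec:intro}

A pile of hard frictionless grains carries load through the normal forces at its contacts. It is a working principle of granular physics that disorder in the grains prevents redundant contacts \cite{Alexander,Moukarzel,Roux}. In particular, the mean number of contacts of a grain should be at most twice its number of degrees of freedom. Simulations of spheres find equality, with a single equilibrium stress, and such a packing is called \emph{isostatic}. Simulations of smooth non-spherical grains often find fewer contacts, because curvature can block rotations at second order \cite{Donev,VanderWerf}.

The principle does not follow from counting equations, since a packing chooses its own coordinates and they are never generic. Connelly, Gortler, Solomonides and Yampolskaya \cite{CGSY} proved it for disks with generic radii in a generic flat torus and in the region between three tangent circles. They asked for an argument that works in higher dimensions. Connelly, Gortler and Theran \cite{CGT} then treated all disk packings with generic radii, and Dewar \cite{Dewar1} treated homothetic packings of smooth, strictly convex, centrally symmetric bodies in the plane. All of these proofs depend on planarity. The only result in dimension three that we know of is Dewar's \cite{Dewar2}, for ball packings in which two of the balls touch each other and all the rest.

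Here we prove the count in every dimension $d$, provided that the common shape of the grains is generic, as well as the ratios of their sizes. An arbitrarily small random perturbation of a ball gives such a shape with probability one, and the same shape serves for every number $n$ of grains. There are two main results.

In the first, Theorem \ref{thm:main}, the grains translate and rotate, and the container is bounded by generic convex obstacles. Every jammed packing has at most $\binom{d+1}{2}n+1$ contacts. For $d\ge3$, equality holds exactly when the packing is infinitesimally rigid, and then the stress is unique up to scale. In a torus the bound holds up to an error term, whose relative size tends to zero with the diameter of the grains. In three dimensions this gives the expected bound of $12$ on the mean contact number.

In the second, Theorem \ref{thm:translate}, the grains only translate, as is effectively the case for balls. Then the isostatic conjecture holds in its original form: a collectively jammed packing in a flat $d$-torus has exactly $dn-d+1$ contacts and one stress. In particular, it holds for the balls of almost every norm on $\R^d$.

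If each grain had its own independent shape, these statements would follow directly from Sard's theorem. With a single shape, many grains may make contact at the same point of that shape, and a perturbation there changes all of those contacts together. The work lies in controlling such coincidences. Maxwell--Betti reciprocity and convexity show that, in a jammed packing, nearly all contact normals can be held fixed while the sizes and the shape vary. With the normals fixed, a redundant contact gives a bilinear identity between the sizes and the support numbers of the shape, and such an identity must be trivial.

Two limits should be stated. For rotating grains that are jammed but not infinitesimally rigid, we bound the number of stresses but do not prove that it is one. Also, our theorems do not apply to exactly round balls. Section \ref{sec:ball} shows that round balls behave very differently in high dimensions.

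\section{Jammed packings of convex grains}\label{sec:jammed}

Fix $d\ge2$ and put $d^*=\binom{d+1}{2}$. A \emph{shape} is a convex body in $\R^d$ with $C^\infty$ boundary of positive curvature. Its support function $h$ is smooth away from $0$. For a unit vector $\alpha$, the boundary point with outer normal $\alpha$ is $\nabla h(\alpha)$, and the Hessian of $h$ at $\alpha$ maps $\alpha^\perp$ to itself.

Let $K$ be a shape with the origin in its interior. The \emph{grains} are the bodies
\[
x_i+r_iR_iK,\qquad x_i\in\R^d,\quad r_i>0,\quad R_i\in SO(d),\qquad i=1,\dots,n,
\]
and $r_i$ is the \emph{size} of grain $i$. We use two kinds of container.
\begin{enumerate}
\item[(O)] The complement in $\R^d$ of finitely many fixed shapes, called \emph{obstacles}. They may overlap one another and so enclose a bounded region. This is the analogue of the tricusp in \cite{CGSY}.
\item[(T)] A torus $\R^d/\Lambda$, where $\Lambda$ is any fixed lattice. We work with the periodic lift to $\R^d$.
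\end{enumerate}
In a \emph{packing} $\PP$, no grain overlaps another grain or an obstacle. A \emph{contact} is a touching pair, of two grains or of a grain and an obstacle. In a torus, contacts are counted modulo $\Lambda$, and a grain may touch its own translate. A \emph{motion} is a continuous path of packings with the sizes fixed.

We call $\PP$ \emph{jammed} if it has a contact, and every motion starting at $\PP$ keeps all the contacts of $\PP$ for a positive time. This is a weak requirement. It holds if $\PP$ is \emph{collectively jammed}, meaning that it has a contact and has no motions other than translations of the torus.

Jammed packings also occur arbitrarily near every locally maximally dense packing. Indeed, suppose that the sizes cannot be increased by a common factor anywhere in some open set of configurations. Then every packing in that set with the given sizes has a contact, and one with the fewest contacts is jammed. Grains without contacts, the rattlers, may be deleted, and the packing stays jammed.

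\section{Coordinates}\label{sec:coordinates}

We treat an obstacle as one more body, with $x=0$, $r=1$ and $R=I$. A \emph{site} $\sigma$ is a shape, either $K$ or an obstacle, together with a unit vector $\alpha_\sigma$. We write $h_\sigma$ for the support function of that shape, and $q_\sigma$ and $A_\sigma$ for the gradient and Hessian of $h_\sigma$ at $\alpha_\sigma$.

A contact $e$ between bodies $i$ and $j$ has two \emph{ends} $(i,\sigma)$ and $(j,\tau)$, where $\sigma$ and $\tau$ are the sites at which the bodies touch. They satisfy
\begin{align}
x_i+r_iR_iq_\sigma&=x_j+\lambda_e+r_jR_jq_\tau,\label{eq:point}\\
R_i\alpha_\sigma&=-R_j\alpha_\tau=:\nu_e.\label{eq:normal}
\end{align}
Here $\lambda_e\in\Lambda$ in case (T), and $\lambda_e=0$ in case (O). The letters $i,\sigma,j,\tau$ will always have this meaning when a contact $e$ is under discussion.

Let $S$ be the set of sites that occur in $\PP$. The \emph{site graph} has vertex set $S$, and an edge joining $\sigma$ to $\tau$ for each contact. It is a matching when no site is used twice, but in general it may have large components, loops and parallel edges. Two smooth grains that touch a third body at the same point must overlap. This gives two facts.
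\begin{enumerate}[(a)]
\item A pair $(i,\sigma)$ occurs at most once as an end of a contact between grains.
\item A site on an obstacle has degree one in the site graph.
\end{enumerate}

\section{Basic rigidity}\label{sec:rigidity}

An \emph{infinitesimal motion} assigns a vector $y_i$ and a skew-symmetric matrix $\Omega_i$ to each grain. Both are zero for obstacles. It opens the contact $e$, measured in the direction $\nu_e$, at the rate
\[
g_e=\nu_e\cdot\bigl(y_j+r_j\Omega_jR_jq_\tau-y_i-r_i\Omega_iR_iq_\sigma\bigr).
\]
It is a \emph{flex} if every $g_e$ is zero. A \emph{stress} is a vector $\omega=(\omega_e)$ with $\sum_e\omega_eg_e=0$ for all infinitesimal motions. Equivalently, force and torque balance on each grain $i$:
\begin{equation}\label{eq:balance}
\sum\omega_e\,\alpha_\sigma=0,\qquad\sum\omega_e\,q_\sigma\wedge\alpha_\sigma=0.
\end{equation}
The sums run over the ends $(i,\sigma)$ on that grain, and $e$ is the contact to which the end belongs.

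Let $m$ be the number of contacts and $s$ the dimension of the space of stresses. Let $f$ be the dimension of the space of flexes, modulo common translations in case (T). We call $\PP$ \emph{infinitesimally rigid} if $f=0$. Packings that are jammed to first order in the sense of \cite{Donev} have this property.

\begin{proposition}\label{prop:count}
We have $m=d^*n-f+s$ in case \textup{(O)}, and $m=d^*n-d-f+s$ in case \textup{(T)}. A jammed packing has a nonzero stress $\omega^+\ge0$.
\end{proposition}

\begin{proof}
The formulas express the rank of the linear map $(y,\Omega)\mapsto(g_e)$ in two ways. If there were no such $\omega^+$, Gordan's theorem would give an infinitesimal motion with all $g_e>0$. Then $(x_i+ty_i,e^{t\Omega_i}R_i)$, for small $t\ge0$, would be a motion that breaks every contact.
\end{proof}

For any vector $\omega$ indexed by the contacts, any site $\sigma$ and any grain $i$, put
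\[
\mu_\sigma(\omega)=\sum_{\text{ends }(i,\sigma)\text{ at }\sigma}\omega_er_i,\qquad
p_i(\omega)=\sum_{\text{ends }(i,\sigma)\text{ on }i}\omega_e\,\alpha_\sigma\cdot q_\sigma,\qquad
\pi(\omega)=\sum_{i=1}^np_i(\omega)r_i.
\]
We call $\pi$ the \emph{pressure}. Since $K$ contains the origin in its interior, $\pi(\omega^+)>0$.

\section{The generic property}\label{sec:generic}

Let $\F\subset\R$ be the field generated by the coordinates of the vectors of $\Lambda$, or $\mathbb Q$ if there is no lattice. It is countable. A \emph{derivation} is an additive map $D:\R\to\R$ that vanishes on $\F$ and satisfies $D(ab)=aDb+bDa$. We apply it entrywise to vectors and matrices. Derivations form a real vector space that is closed under commutators. They let us differentiate all the polynomial relations in a packing at once, including accidental ones. Their geometric meaning is given by the following standard fact.

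\begin{lemma}\label{lem:locus}
Let $\E$ be a field with $\F\subset\E\subset\R$. Let $z\in\R^N$, and let $I$ be the ideal of polynomials over $\E$ that vanish at $z$. There is a smooth submanifold $M\subset\R^N$, depending only on $I$, such that $z\in M$, every member of $I$ vanishes on $M$, and
\[
T_zM=\{Dz: D\text{ is a derivation vanishing on }\E\}.
\]
\end{lemma}

\begin{proof}
Let $t$ be the transcendence degree of $\E(z)$ over $\E$. By the extension theorem for derivations in characteristic zero \cite[VIII, \S5]{Lang}, the vectors $Dz$ form the kernel of the Jacobian of $I$ at $z$, and this kernel has dimension $t$. The complex zero set of $I$ has pure dimension $t$. Take for $M$ its real points at which the Jacobian has rank $N-t$.
\end{proof}

Real numbers are algebraically independent over $\F$ exactly when a derivation can take arbitrary values on them. We ask the same of the shapes. The chain rule for a fixed shape would give $Dq_\sigma=A_\sigma D\alpha_\sigma$, so the difference of the two sides measures a change of shape.

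\begin{definition}\label{def:generic}
The shape $K$, the obstacles if there are any, and the ratios $r_i/r_1$ are \emph{generic} if the following holds. For any finite set of distinct sites, any vectors $w_\sigma\in\R^d$ and any numbers $a_1,\dots,a_n$, there are a derivation $D$ and a number $c$ with
\begin{equation}\label{eq:generic}
Dq_\sigma-A_\sigma D\alpha_\sigma=w_\sigma\quad\text{for all }\sigma,\qquad Dr_i=(a_i+c)r_i\quad\text{for all grains }i.
\end{equation}
If $K=-K$, we say \emph{symmetrically generic} when this is required only for sets of sites that contain no antipodal pair.
\end{definition}

The number $c$ is not prescribed, because the common scale of the grains is set by jamming. We write
\[
\theta_\sigma(D)=\alpha_\sigma\cdot Dq_\sigma.
\]
Since $|\alpha_\sigma|=1$, both $D\alpha_\sigma$ and $A_\sigma D\alpha_\sigma$ lie in $\alpha_\sigma^\perp$. So \eqref{eq:generic} gives $\theta_\sigma(D)=\alpha_\sigma\cdot w_\sigma$.

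Next we show that almost all data are generic. List the monomials on $\R^d$, restricted to the unit sphere, as $\varphi_1,\varphi_2,\dots$, and choose $\epsilon_l>0$ with $\epsilon_l\|\varphi_l\|_{C^{l+1}}\le\epsilon2^{-l}$. A \emph{random perturbation} of a shape replaces its support function on the sphere by
\[
h+\sum_l\xi_l\epsilon_l\varphi_l,
\]
where the $\xi_l$ are independent and uniform in $(-1,1)$. For small $\epsilon$ the result is again a shape.

\begin{proposition}\label{prop:generic}
Fix $\F$, and perturb $K$ and the obstacles randomly and independently. With probability one, for every $n$ and Lebesgue almost every vector of ratios $\rho=(r_2/r_1,\dots,r_n/r_1)$, the data are generic. If $K=-K$ and only monomials of even degree are used for $K$, the same holds with symmetrically generic.
\end{proposition}

\begin{proof}
Fix $n$, the number $k$ of sites, and the shape of each site. Regard the normals as variables, subject to the sites being distinct, and consider the map
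\[
J:(\alpha_\sigma)_\sigma\longmapsto\bigl(\rho,(\alpha_\sigma,q_\sigma)_\sigma\bigr)\in X=\R^{n-1}\times(S^{d-1}\times\R^d)^k.
\]
Polynomials of degree less than $2k$ take arbitrary values and gradients at $k$ distinct points. So $J$ becomes a submersion when $\rho$ and the coefficients $\xi_l$ of those degrees are also allowed to vary. By the parametric transversality theorem \cite[Ch.~2, \S3]{GP} and Fubini's theorem, $J$ is transverse to any given submanifold of $X$ for almost all $(\xi,\rho)$.

There are only countably many polynomial ideals over $\F$. Hence, for almost all data, every such map $J$ is transverse to every manifold $M$ that Lemma \ref{lem:locus}, with $\E=\F$, assigns to a point of $X$. For each $z$ in the image of $J$, this says that every vector in $T_zX$ has the form
\[
Dz+\bigl(0,(v_\sigma,A_\sigma v_\sigma)_\sigma\bigr),\qquad v_\sigma\in\alpha_\sigma^\perp.
\]
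Thus $D\rho$ and the vectors $Dq_\sigma-A_\sigma D\alpha_\sigma$ can be prescribed, which is \eqref{eq:generic}. In the symmetric case, interpolate at the $2k$ points $\pm\alpha_\sigma$ and take the even part.
\end{proof}

From here through Section \ref{sec:main} the data are generic. A derivation $D$ defines an infinitesimal motion by $y_i=Dx_i$ and $\Omega_i=(DR_i)R_i^{-1}$. Apply $D$ to \eqref{eq:point} and take the component along $\nu_e$, and also apply $D$ to \eqref{eq:normal}. This gives
\begin{align}
g_e&=(\alpha_\sigma\cdot q_\sigma)Dr_i+r_i\theta_\sigma(D)+(\alpha_\tau\cdot q_\tau)Dr_j+r_j\theta_\tau(D),\label{eq:Dpoint}\\
(\Omega_j-\Omega_i)\nu_e&=R_iD\alpha_\sigma+R_jD\alpha_\tau.\label{eq:Dnormal}
\end{align}
Summing \eqref{eq:Dpoint} against a stress $\omega$ gives the equation of virtual work,
\begin{equation}\label{eq:work}
\sum_ip_i(\omega)\,Dr_i+\sum_{\sigma\in S}\mu_\sigma(\omega)\,\alpha_\sigma\cdot Dq_\sigma=0\qquad\text{for every derivation }D.
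\end{equation}

\begin{corollary}\label{cor:pressure}
If $\omega$ is a stress with $\pi(\omega)=0$, then $\mu_\sigma(\omega)=0$ for every site $\sigma$.
\end{corollary}

\begin{proof}
Take all $a_i=0$ in \eqref{eq:generic}. The first sum in \eqref{eq:work} is $c\,\pi(\omega)=0$, and the $\theta_\sigma(D)$ are arbitrary.
\end{proof}

If the site graph were known to be a matching, this would already give $s\le1$.

\section{Dimension calculations}\label{sec:dimension}

Let $\PP$ be jammed, and fix $\omega^+$ as in Proposition \ref{prop:count}. Write $\mu_\sigma=\mu_\sigma(\omega^+)$, and let $S^+$ be the set of sites with $\mu_\sigma>0$. We give the space
\[
V=\bigoplus_{\sigma\in S^+}\alpha_\sigma^\perp\qquad\text{the inner product}\qquad\langle u,v\rangle=\sum_{\sigma\in S^+}\mu_\sigma\,u_\sigma\cdot v_\sigma.
\]
Then $V\oplus V$ has the symplectic form $\langle v_1,u_2\rangle-\langle v_2,u_1\rangle$ on pairs $(v_1,u_1),(v_2,u_2)$. A subspace is \emph{Lagrangian} if it equals its orthogonal complement for this form.

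Let $\DD$ be the space of derivations with $Dr_i=0$ for all $i$ and $\theta_\sigma(D)=0$ for all $\sigma\in S^+$. Suppose that $D$ satisfies \eqref{eq:generic} with all $a_i=0$, and with $w_\sigma\perp\alpha_\sigma$ on $S^+$. Then \eqref{eq:work} reads $c\,\pi(\omega^+)=0$, so $c=0$ and $D\in\DD$. Put
\[
U=\bigl\{\bigl((D\alpha_\sigma)_{\sigma\in S^+},(Dq_\sigma)_{\sigma\in S^+}\bigr):D\in\DD\bigr\}\subset V\oplus V.
\]
The next statement is a form of Maxwell--Betti reciprocity.

\begin{proposition}\label{prop:lagrangian}
The subspace $U$ is Lagrangian, and $(v,u)\mapsto(u_\sigma-A_\sigma v_\sigma)_\sigma$ is an isomorphism from $U$ to $V$.
\end{proposition}

\begin{proof}
Let $D_1,D_2\in\DD$, and use \eqref{eq:work} with $\omega=\omega^+$. Apply $D_1$ to the equation for $D_2$. Subtract $D_2$ applied to the equation for $D_1$, and subtract the equation for $[D_1,D_2]$. The second derivatives cancel. The terms that contain a derivative of $p_i$ or of $\mu_\sigma$ vanish by the definition of $\DD$. What remains is
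\[
\sum_\sigma\mu_\sigma\bigl(D_1\alpha_\sigma\cdot D_2q_\sigma-D_2\alpha_\sigma\cdot D_1q_\sigma\bigr)=0.
\]
So $U$ is isotropic, and $\dim U\le\dim V$. The stated map is onto, by genericity and the remark before the definition of $U$. Hence $\dim U=\dim V$, and both claims follow.
\end{proof}

We now use convexity, which turns certain derivations into actual motions.

\begin{lemma}\label{lem:convex}
Let $S_0\subset S$, and let $D$ be a derivation with all $Dr_i=0$. Suppose that $D\alpha_\sigma=0$ and $\theta_\sigma(D)=0$ for $\sigma\in S_0$, and that $\theta_\sigma(D)>0$ for $\sigma\in S\setminus S_0$. Then $S_0=S$, and $r_iR_iDq_\sigma=r_jR_jDq_\tau$ at every contact.
\end{lemma}

\begin{proof}
Let $\E$ be generated over $\F$ by the sizes and, for $\sigma\in S_0$, by $\alpha_\sigma\cdot q_\sigma$ and the coordinates of $\alpha_\sigma$. Then $D$ vanishes on $\E$. Let $z$ list all the $x_i,R_i,\alpha_\sigma,q_\sigma$. By Lemma \ref{lem:locus} there is a smooth curve $z(t)$, with $z(0)=z$ and $z'(0)=Dz$, along which all polynomial relations over $\E$ persist. So the $R_i(t)$ are rotations, the $\alpha_\sigma(t)$ are unit vectors, and \eqref{eq:point} and \eqref{eq:normal} hold. The points $q_\sigma(t)$ need not stay on the shapes. Put
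\[
\beta_\sigma(t)=\alpha_\sigma(t)\cdot q_\sigma(t)-h_\sigma(\alpha_\sigma(t)).
\]
For $\sigma\in S_0$ this is identically zero. For the other sites, $\beta_\sigma(0)=0$ and $\beta_\sigma'(0)=\theta_\sigma(D)>0$.

Place the actual grains at $(x_i(t),R_i(t))$, for small $t\ge0$. By \eqref{eq:point} and \eqref{eq:normal}, the two bodies of the contact $e$ lie on opposite sides of a slab with normal $\nu_e(t)$ and width $r_i\beta_\sigma(t)+r_j\beta_\tau(t)\ge0$. Pairs that were apart stay apart. So we have a motion. Since $\PP$ is jammed, no slab has positive width for small $t$, and therefore $S_0=S$.

The normals $\alpha_\sigma$ are then constant. By strict convexity, the two bodies of $e$ meet their common supporting hyperplane only at
\[
x_i(t)+r_iR_i(t)q_\sigma(0)\qquad\text{and}\qquad x_j(t)+\lambda_e+r_jR_j(t)q_\tau(0),
\]
respectively. The contact persists, so these points are equal. Differentiate this equality at $t=0$, and subtract it from the result of applying $D$ to \eqref{eq:point}. This leaves $r_iR_iDq_\sigma=r_jR_jDq_\tau$.
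\end{proof}

\begin{corollary}\label{cor:positive}
$S^+=S$.
\end{corollary}

\begin{proof}
In \eqref{eq:generic} take all $a_i=0$, with $w_\sigma=0$ on $S^+$ and $w_\sigma=\alpha_\sigma$ elsewhere. Then $D\in\DD$, and its image in $U$ is zero by Proposition \ref{prop:lagrangian}. Apply Lemma \ref{lem:convex} with $S_0=S^+$.
\end{proof}

Define
\[
W=\{u\in V: r_iR_iu_\sigma=r_jR_ju_\tau\text{ at every contact}\}.
\]

\begin{proposition}\label{prop:tilt}
For every $v\in W^\perp$ there is a $D\in\DD$ with $D\alpha_\sigma=v_\sigma$ for all $\sigma\in S$.
\end{proposition}

\begin{proof}
Let $U_1$ be the projection of $U$ to the first summand, and let $u\in U_1^\perp$. Then $(0,u)$ is symplectically orthogonal to $U$, so it lies in $U$. Lemma \ref{lem:convex}, with $S_0=S$, gives $u\in W$. Thus $U_1^\perp\subset W$, which is to say $W^\perp\subset U_1$.
\end{proof}

The spaces $V$ and $W$ are orthogonal sums of spaces $V_C$ and $W_C$, one for each component $C$ of the site graph. We write $W_C^\perp$ for the complement of $W_C$ in $V_C$, and $k_C$ for the number of sites in $C$. An element of $W_C$ is determined by its value at any one site, so $\dim W_C\le d-1$. Call $C$ \emph{resonant} if $W_C\ne0$. Choose one site in each resonant component and call it a \emph{root}.

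Proposition \ref{prop:tilt} has two consequences. It holds most normals fixed, and it produces flexes.

\begin{corollary}\label{cor:freeze}
Given any numbers $a_i$ and $t_\sigma$, there are a derivation $D$ and a number $c$ with $Dr_i=(a_i+c)r_i$ for all grains, $\theta_\sigma(D)=t_\sigma$ for all $\sigma\in S$, and $D\alpha_\sigma=0$ for all $\sigma\in S$ other than roots.
\end{corollary}

\begin{proof}
Genericity gives a derivation $D_0$ with the first two properties. Put $v_\sigma=D_0\alpha_\sigma$ away from the roots. Evaluation at the root of $C$ is injective on $W_C$, so every linear functional on $W_C$ is the inner product with a vector placed at the root. Hence the values of $v$ at the roots can be chosen so that $v\in W^\perp$. Subtract from $D_0$ the derivation given by Proposition \ref{prop:tilt}.
\end{proof}

For $v\in V$, put $(\partial v)_e=R_iv_\sigma+R_jv_\tau$.

\begin{corollary}\label{cor:flex}
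We have $f\ge\sum_C\dim\partial(W_C^\perp)$, and
\begin{equation}\label{eq:flex}
\dim\partial(W_C^\perp)\ge(d-1)(k_C-1)-\dim W_C\ge(d-1)(k_C-2).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:Dpoint} and Corollary \ref{cor:positive}, each $D\in\DD$ defines a flex. The linear map that sends a flex to $((\Omega_j-\Omega_i)\nu_e)_e$ vanishes on translations. By \eqref{eq:Dnormal} and Proposition \ref{prop:tilt}, its image contains $\partial(W^\perp)=\bigoplus_C\partial(W_C^\perp)$. This proves the first claim. An element of $V_C\cap\ker\partial$ is determined by its value at one site, so that space has dimension at most $d-1$. Since $\dim V_C=(d-1)k_C$, we get \eqref{eq:flex}.
\end{proof}

Finally, the independence of the sizes limits the degree of a root.

\begin{lemma}\label{lem:simple}
A resonant component has no loops and no parallel edges.
\end{lemma}

\begin{proof}
Take $u\in W_C$ nonzero. Then every $u_\sigma$ with $\sigma\in C$ is nonzero, and $r_i|u_\sigma|=r_j|u_\tau|$ on each edge of $C$. By (b), loops and parallel edges involve only grains. Recall that the ratios $r_i/r_1$ are algebraically independent over $\F$.

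A loop has $i\ne j$ by \eqref{eq:normal}, and it gives $r_i=r_j$, which is impossible. Suppose that two edges have ends $(i,\sigma),(j,\tau)$ and $(i',\sigma),(j',\tau)$. Then $i\ne i'$ by (a), and $r_ir_{j'}=r_{i'}r_j$. This forces $i=j$ and $i'=j'$, so each edge joins a grain to its own translate. By \eqref{eq:point}, $r_i|q_\sigma-q_\tau|$ and $r_{i'}|q_\sigma-q_\tau|$ are then lengths of nonzero lattice vectors. Hence $(r_i/r_{i'})^2\in\F$, which is also impossible.
\end{proof}

\section{The isostatic theorem}\label{sec:main}

Call a set of contacts \emph{liftable} if, after each grain is replaced by a suitable lattice translate, $\lambda_e=0$ for all of its members. Let $b$ be the least number of contacts whose removal leaves a liftable set. In case (O), $b=0$.

\begin{proposition}\label{prop:bilinear}
Let $\PP$ be jammed. Let $E'$ be a liftable set of contacts between grains, none of which has an end at a root. If $\eta$ is supported on $E'$ and satisfies the first equation of \eqref{eq:balance} on every grain, then $\eta=0$.
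\end{proposition}

\begin{proof}
Let $\Sigma$ be the space of such $\eta$, and take $\lambda_e=0$ on $E'$. By \eqref{eq:point} and \eqref{eq:normal},
\[
\nu_e\cdot(x_j-x_i)=r_i\,\alpha_\sigma\cdot q_\sigma+r_j\,\alpha_\tau\cdot q_\tau\qquad(e\in E').
\]
Multiply by $\eta_e$ and add. The left side vanishes by force balance, so
\begin{equation}\label{eq:bilinear}
\sum_\sigma\mu_\sigma(\eta)\,\alpha_\sigma\cdot q_\sigma=0\qquad\text{for all }\eta\in\Sigma.
\end{equation}
Let $D$ be any derivation from Corollary \ref{cor:freeze}. The coefficients of the equations that define $\Sigma$ are coordinates of normals on which $D$ vanishes. Therefore $D\Sigma\subset\Sigma$. Also
\begin{equation}\label{eq:Dmu}
D\bigl(\mu_\sigma(\eta)\bigr)=\mu_\sigma(D\eta+c\eta)+\sum_{\text{ends }(i,\sigma)\text{ at }\sigma}\eta_er_ia_i.
\end{equation}

First take all $a_i=0$, and apply $D$ to \eqref{eq:bilinear}. Since \eqref{eq:bilinear} also holds for $D\eta+c\eta$, we are left with $\sum_\sigma\mu_\sigma(\eta)t_\sigma=0$. The $t_\sigma$ are arbitrary, so every $\mu_\sigma$ vanishes on $\Sigma$.

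Now let the $a_i$ be arbitrary. Equation \eqref{eq:Dmu} reduces to $\sum\eta_er_ia_i=0$ at each site. By (a), each grain contributes at most one nonzero term to this sum. Hence $\eta=0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\PP$ be a jammed packing of $n$ grains in dimension $d\ge2$, with the shapes and the ratios of the sizes generic. Then
\begin{equation}\label{eq:main}
1\le s\le1+b+\frac{f}{d-1}.
\end{equation}
In particular, in a container bounded by obstacles the number of contacts satisfies
\[
m\le\binom{d+1}{2}n+1-\frac{d-2}{d-1}\,f.
\]
If such a packing is infinitesimally rigid, it has exactly $\binom{d+1}{2}n+1$ contacts and, up to scale, exactly one stress.
\end{theorem}

\begin{proof}
Since $\pi(\omega^+)>0$, the stresses of zero pressure form a space $B$ of dimension $s-1$. By Corollary \ref{cor:pressure}, every $\mu_\sigma$ vanishes on $B$. By (b), the elements of $B$ therefore vanish on all contacts with obstacles.

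Let $\sigma$ be the root of a resonant component $C$. By Lemma \ref{lem:simple}, $k_C\ge2$ and there are at most $k_C-1$ edges at $\sigma$. The values of $\omega\in B$ on these edges satisfy the nontrivial equation $\mu_\sigma(\omega)=0$. So at most $k_C-2$ linear conditions on $B$ make all of them zero. Impose these conditions for every root, and impose $b$ more to make the support of $\omega$ liftable. Proposition \ref{prop:bilinear} then gives $\omega=0$. With Corollary \ref{cor:flex}, this shows that
\[
s-1\le b+\sum_{C\text{ resonant}}(k_C-2)\le b+\frac{f}{d-1}.
\]
The remaining statements follow from Proposition \ref{prop:count}.
\end{proof}

\begin{corollary}\label{cor:torus}
Let $\PP$ be a jammed packing in $\R^d/\Lambda$, with generic shape and ratios.
\begin{enumerate}[(i)]
\item There is a constant $\gamma$, depending only on $\Lambda$, such that if every grain has diameter at most $\delta<1/\gamma$, then the mean contact number satisfies $2m/n\le d(d+1)/(1-\gamma\delta)$.
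\item If $d$ is odd and $\PP$ is infinitesimally rigid, then $s=1$ and $m=\binom{d+1}{2}n-d+1$. For $d=3$ this is $6n-2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The segment from $x_i$ to $x_j+\lambda_e$ has length at most $2\delta$. Tile $\R^d$ by fundamental parallelepipeds, and translate the tiling uniformly at random. The segment meets a wall with probability at most $\gamma\delta$, for a suitable $\gamma$. The contacts whose segments meet no wall form a liftable set, so $b\le\gamma\delta m$. Proposition \ref{prop:count} and \eqref{eq:main} give $m\le d^*n+b$, and the bound follows.

(ii) By Corollary \ref{cor:flex}, $\partial(W_C^\perp)=0$ for each component $C$. Suppose that $C$ is not resonant. Then $\partial$ vanishes on $V_C$, and $k_C=1$ by \eqref{eq:flex}. An edge of $C$ is then a loop with $R_j=-R_i$ on $\alpha_\sigma^\perp$, and also on $\alpha_\sigma$ by \eqref{eq:normal}. This is impossible in $SO(d)$ for odd $d$. So every component is resonant. By \eqref{eq:flex} and Lemma \ref{lem:simple}, each is a single edge. Corollary \ref{cor:pressure} now gives $s=1$.
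\end{proof}

\section{The case without rotations}\label{sec:translate}

In this section all $R_i=I$, and motions change only the $x_i$. A stress is now required to satisfy only the first equation of \eqref{eq:balance}. When $K=-K$, we are packing the balls of a norm. Here we obtain the exact analogues of the planar theorems of \cite{CGSY,CGT,Dewar1}, and the bound on stresses does not need jamming.

\begin{theorem}\label{thm:translate}
Let $d\ge2$, and let $K$ and the ratios of the sizes be generic or symmetrically generic.
\begin{enumerate}[(i)]
\item A packing of the grains $x_i+r_iK$ in $\R^d$ has no nonzero stress. Hence it has at most $d(n-1)$ contacts.
\item A packing of these grains in $\R^d/\Lambda$ has at most one stress, up to scale. If it is collectively jammed, it has exactly $dn-d+1$ contacts, and it has a stress that is positive on all of them.
\end{enumerate}
\end{theorem}

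\begin{proof}
In (i) put all $\lambda_e=0$. We show that a stress $\eta$ with $\sum_e\eta_e\,\nu_e\cdot\lambda_e=0$ is zero. This proves both statements about the number of stresses.

A \emph{class} will mean a site in the generic case, and an antipodal pair of sites in the symmetric case. Put $\rho_i=r_i/r_1$, and consider the linear system
\begin{equation}\label{eq:linear}
X_i+\rho_iQ_\sigma=X_j+T\lambda_e+\rho_jQ_\tau\qquad\text{for all contacts }e,
\end{equation}
with unknowns $X_i,Q_\sigma\in\R^d$ and $T\in\R$. In the symmetric case we add the equations $Q_{-\sigma}=-Q_\sigma$. Let $\Theta$ send a solution to the numbers $\alpha_\sigma\cdot Q_\sigma$, one for each class.

By \eqref{eq:point}, $(x/r_1,q,1/r_1)$ is a solution $(X,Q,T)$. A derivation with $D\rho=0$ takes it to another solution. By genericity, $\Theta$ is therefore onto. The solution space has a basis with entries in $\F(\rho)$, which is a field of rational functions in $\rho_2,\dots,\rho_n$. For any real $\rho'$ near $\rho$ with $\rho'_1=1$, substitution turns this basis into nearby solutions of the system with $\rho'$ in place of $\rho$. So $\Theta$, defined with the original normals, is onto for that system too.

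Take the inner product of the equation for $\rho'$ with $\eta_e\nu_e$, and add over $e$. The terms in $X$ and $T$ drop out, and we get
\[
\sum_{\text{ends }(i,\sigma)}\eta_e\,\rho'_i\;\alpha_\sigma\cdot Q_\sigma=0
\]
for all solutions. Since $\Theta$ is onto, the sum of $\eta_e\rho'_i$ over the ends in each class is zero. Since $\rho'$ varies in an open set, the sum of $\eta_e$ over the ends in a given class on a given grain is zero. In the generic case (a) now gives $\eta=0$.

In the symmetric case we have shown that $\eta$ takes opposite values at $(i,\sigma)$ and $(i,-\sigma)$, where a missing end has the value zero. If $\eta$ is nonzero somewhere in the class of $\sigma$, we can therefore pass from grain to grain forever, always through contacts with normal $\alpha_\sigma$. Each step increases $\alpha_\sigma\cdot x$, so this cannot happen in a finite packing in $\R^d$. In the torus the chain closes up. Adding \eqref{eq:linear} around it gives $2(\sum\rho_i)Q_\sigma=T\lambda$ for some $\lambda\in\Lambda$. So $\alpha_\sigma\cdot Q_\sigma$ is a fixed multiple of $T$ on the solution space. As $\Theta$ is onto, at most one class has this property. Thus $\eta$ is supported on a single class. Force balance then says that $\eta$ takes equal values at $(i,\sigma)$ and $(i,-\sigma)$, so $\eta=0$.

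It remains to count contacts. The map $y\mapsto(\nu_e\cdot(y_j-y_i))_e$ has rank at most $dn-d$, which finishes (i). If all of its coordinates are nonnegative at $y$, then $x+ty$ is a motion for small $t\ge0$, by convexity. In a collectively jammed packing such a $y$ must be constant. So the rank is exactly $dn-d$, and Stiemke's theorem gives a stress that is positive on every contact. Hence $m=dn-d+1$.
\end{proof}

\section{The round ball}\label{sec:ball}

Theorem \ref{thm:translate}(i) bounds the mean contact number by $2d$, and both kinds of genericity are needed. For the sizes, this follows from a theorem of Swinnerton-Dyer \cite{SD}: every convex body has a lattice packing in which each translate touches at least $d(d+1)$ others. For the shape, the failure is much larger.

\begin{proposition}\label{prop:ball}
There is a $\kappa>0$ such that, for infinitely many $d$, there are $n$ and $\epsilon>0$ with the following property. For every choice of radii $r_1,\dots,r_n$ in $[1,1+\epsilon]$, there is a packing of round balls with these radii in $\R^d$ in which each ball touches at least $2^{\kappa d}$ others.
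\end{proposition}

\begin{proof}
Ashikhmin, Barg and Vl\u{a}du\c{t} \cite{ABV} constructed binary linear codes of arbitrarily large length $N$ with at least $2^{\kappa_0N}$ words of minimum weight $w$, where $\kappa_0>0$ is fixed. For large $N$ this forces $w\ge2$. Some coordinate equals $1$ on at least $2^{\kappa_0N}/N$ of these words. Divide the code into two parts by the value of that coordinate, and then delete the coordinate.

Words in the same part are now at Hamming distance at least $w$. Words in different parts are at distance at least $w-1$, and each word has at least $2^{\kappa_0N}/N$ others at exactly that distance. Scale the words to points $z_i\in\R^{N-1}$ with least Euclidean distance $2$.

Put $t_i=r_i-1$ and $d=N+2$. For $i$ in the first part and $j$ in the second, take the centers
\[
x_i=(z_i,\,t_i,\,2\sqrt{t_i},\,0),\qquad x_j=(z_j,\,-t_j,\,0,\,2\sqrt{t_j}).
\]
Then $|x_i-x_j|^2-(r_i+r_j)^2=|z_i-z_j|^2-4$. So these two balls never overlap, and they touch exactly when $|z_i-z_j|=2$. Balls in the same part are disjoint when $\epsilon$ is small.
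\end{proof}

\section{Conjecture}\label{sec:conjecture}

We expect that the last two terms in \eqref{eq:main} can be removed.

\begin{conjecture}
With generic shapes and ratios, every jammed packing of rotating grains has exactly one stress up to scale, in both kinds of container.
\end{conjecture}

In case (O), the proof of Theorem \ref{thm:main} shows what a counterexample would have to contain. By Proposition \ref{prop:bilinear}, a nonzero stress of zero pressure is nonzero on an edge of a resonant component. By Corollary \ref{cor:pressure}, its support in that component has no vertex of degree one, and so contains a cycle. Around this cycle the ratios $r_i/r_j$ multiply to $1$, and the rotations carry some nonzero tangent vector back to itself. We have not ruled out such cycles. Our argument shows only that they create at least $d-1$ flexes for each extra stress.

\section{Remarks and related work}\label{sec:remarks}

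The formulation of the problem, with generic ratios and a generic container, is that of \cite{CGSY}. The plan of varying the radii and using Sard's theorem to put extra equations on a stress is used in \cite{CGT,Dewar1}, where a Cauchy sign count in the plane completes the proof. Propositions \ref{prop:tilt} and \ref{prop:bilinear} take the place of that planar step. The linear theory in Section \ref{sec:rigidity}, and the role of curvature in jamming with fewer contacts, are due to Donev, Connelly, Stillinger and Torquato \cite{Donev} in the setting of smooth convex grains.

Replacing the Euclidean ball by a typical convex body has been successful for the unit distance problem, in the work of Matou\v{s}ek \cite{Matousek} and of Alon, Buci\'c and Sauermann \cite{ABS}. They use the fact that the unit vectors of a typical norm cannot satisfy too many linear relations with rational coefficients. The surjectivity of $\Theta$ in Section \ref{sec:translate} is a statement of the same kind over $\F(\rho)$.

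The use of derivations to express that a function satisfies no unexpected algebraic relations goes back to Ax \cite{Ax}. Definition \ref{def:generic} is a real, smooth relative of the Schanuel-type condition in Zilber's theory of a generic function \cite{Zilber}.

Some further questions remain.
\begin{enumerate}
\item Does the bound of Theorem \ref{thm:main} hold exactly in a box, or in a convex vessel? Fact (b) fails for a flat wall, and Lemma \ref{lem:convex} uses the convexity of the obstacles.
\item Does Theorem \ref{thm:main} have an analogue for rotating grains that are generic among bodies with a given symmetry, such as bodies of revolution?
\item Which explicit shapes satisfy Theorem \ref{thm:translate}? The $\ell_p$ balls with irrational $p$ are natural candidates.
\end{enumerate}

\end{document}
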